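\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.2em}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\T{\mathbf T}
\def\M{\mathbf M}
\def\e{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Irreducible modules of the universal Askey-Wilson algebra]
{A short proof of the classification of finite-dimensional irreducible
modules of the universal Askey-Wilson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang classified the finite-dimensional irreducible modules of the universal
Askey-Wilson algebra $\triangle_q$, for $q$ not a root of unity, by means of
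Verma modules. We give a short self-contained proof of his theorem over any
algebraically closed field. A comparison of leading terms supplies all the
required isomorphisms, and irreducibility is tested at a single eigenvalue.
Verma modules, the Poincar\'e-Birkhoff-Witt theorem and explicit transition
matrices are not needed.
\end{abstract}

\maketitle

{\footnotesize {\bf 2020 MSC Primary:} 33D80, 16D60; {\bf Secondary:} 17B37.}

\section{Introduction}\label{s:intro}

The Askey-Wilson algebras go back to a 1991 paper of Zhedanov \cite{zhe}, where
they express the symmetry behind the Askey-Wilson polynomials. Their
finite-dimensional irreducible modules were first understood in special
situations. Havl\'i\v{c}ek and Po\v{s}ta \cite{hp} treated the algebra
$U_q'(\mathfrak{so}_3)$. Terwilliger and Vidunas \cite{tv} related the modules on
which two generators have simple spectrum to Leonard pairs \cite{lp}. In general
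the generators need not be diagonalizable, so that methods based on an eigenbasis,
such as the shift operators of \cite{gp}, require extra hypotheses.

Let $\F$ be an algebraically closed field of any characteristic, and let $q$ be a
nonzero element of $\F$ which is not a root of unity. Write
$[X,Y]_q=qXY-q^{-1}YX$. Terwilliger's universal Askey-Wilson algebra
$\triangle=\triangle_q$ \cite{uaw} is the associative unital $\F$-algebra with
generators $A$, $B$, $C$, defined by requiring the three elements
\begin{equation}\label{e:central}
A+\frac{[B,C]_q}{q^2-q^{-2}},\qquad\quad
B+\frac{[C,A]_q}{q^2-q^{-2}},\qquad\quad
C+\frac{[A,B]_q}{q^2-q^{-2}}
\end{equation}
to be central. For each integer $n\geq 0$ and all nonzero $a,b,c\in\F$, Huang
\cite{huang} constructed a $\triangle$-module $V_n(a,b,c)$ of dimension $n+1$. He
proved in \cite[Theorem~4.7]{huang} that the irreducible $\triangle$-modules of
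this dimension are, up to isomorphism, the $V_n(a,b,c)$ with
\begin{equation}\label{e:T}
abc,\ a^{-1}bc,\ ab^{-1}c,\ abc^{-1}\notin\{q^{n+1-2i}\mid 1\leq i\leq n\},
\end{equation}
and that two such triples give isomorphic modules exactly when they differ by
inverting some of their entries.

The proof in \cite{huang} starts from the Poincar\'e-Birkhoff-Witt basis of
$\triangle$ and derives a universal property for a family of Verma modules.
Irreducibility is deduced from a closed formula for a triangular matrix of
Shapovalov type. The isomorphisms come from explicit changes of basis. Finally, an
arbitrary irreducible module is identified by solving an inhomogeneous recurrence
and evaluating the central elements. The same plan was later followed for the
Racah algebra \cite{racah} and the Bannai-Ito algebra \cite{bi}, and we know of no
other proof of the full theorem.

Our aim is to prove the theorem more simply. We make one computation, displayed in
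Section~\ref{s:construct}, to check that $V_n(a,b,c)$ is a module; this check is
left to the reader in \cite{huang}. The tools listed above are then replaced by
two observations. First, once $C$ is eliminated, one of the relations is affine in
$B$. If two modules share the action of $A$ and of the third element in
(\ref{e:central}), we may subtract their relations, and leading terms show that a
strictly triangular difference between the two actions of $B$ must vanish
(Proposition~\ref{prop:rigid}). This identifies every irreducible module and gives
all the isomorphisms, with no off-diagonal entry to compute. Second, a submodule
of $V_n(a,b,c)$ is the whole module or zero according to whether or not
$q^{-n}a+q^na^{-1}$ is an eigenvalue of $A$ on it, provided (\ref{e:T}) holds
(Theorem~\ref{thm:irr}).

No result about $\triangle$ is quoted, but several ideas are borrowed. The modules
$V_n(a,b,c)$, the choice of $a,b,c$ for a given irreducible module and the
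necessity part of Theorem~\ref{thm:irr} are from \cite{huang}.
Lemma~\ref{lem:tri} is a step of Huang's proof, in a form close to
\cite[Proposition~5.1, Lemma~6.2]{roots}. The step $\delta=0$ in
Proposition~\ref{prop:rigid} corresponds to his remark that the recurrence has only
one solution. The second observation is an instance of Norton's irreducibility
test \cite{parker,hr}. Writing $A$ and $B$ in terms of raising and lowering
operators is in the spirit of the realizations in $U_q(\mathfrak{sl}_2)$ given in
\cite{gz,equit}.

\section{Notation and preliminaries}\label{s:pre}

Let $\N=\{0,1,2,\ldots\}$. The field $\F$, the scalar $q$ and an integer $n\in\N$
are fixed from now on, and $a,b,c$ always denote nonzero scalars. For an
invertible scalar or operator $x$ we write $\br{x}=x+x^{-1}$. Put
$$
s=q-q^{-1},\qquad d=q^2-q^{-2},\qquad \ell=\br{q^{n+1}},\qquad
[i]=\frac{q^i-q^{-i}}{s}\quad (i\in\Z).
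$$
As $q$ is not a root of unity, $s$, $d$, $\ell$ and the $[i]$ with $i\neq0$ are
nonzero. For nonzero scalars $x,y$,
\begin{equation}\label{e:inv}
\br{x}=\br{y}\quad\hbox{if and only if}\quad y\in\{x,x^{-1}\}.
\end{equation}
Set
$$
\theta_i(a)=\br{q^{2i-n}a}\quad(i\in\Z),\qquad
K_a(X)=\prod_{i=0}^n(X-\theta_i(a)),\qquad
\omega(a,b,c)=\br{a}\br{b}+\ell\br{c}.
$$
Then $\theta_i(a)=\theta_{n-i}(a^{-1})$, whence $K_a=K_{a^{-1}}$. Moreover
\begin{equation}\label{e:theta}
\theta_{i-1}(a)+\theta_{i+1}(a)=\br{q^2}\theta_i(a),\qquad\quad
\theta_{i-1}(a)\,\theta_{i+1}(a)=\theta_i(a)^2+d^2.
\end{equation}

Let $\alpha,\beta,\gamma$ be $q+q^{-1}$ times the central elements
(\ref{e:central}), so that
\begin{equation}\label{e:rel}
[B,C]_q+dA=s\alpha,\qquad [C,A]_q+dB=s\beta,\qquad [A,B]_q+dC=s\gamma.
\end{equation}
The last equation shows that $A$, $B$, $\gamma$ generate $\triangle$. In
particular, if $\gamma$ acts on a module as a scalar, then the submodules are the
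subspaces invariant under $A$ and $B$. Eliminating $C$ from the first two
equations gives
\begin{align}
B^2A-\br{q^2}BAB+AB^2+d^2A&=sd\,\alpha-s^2\gamma B,\label{e:alpha}\\
A^2B-\br{q^2}ABA+BA^2+d^2B&=sd\,\beta-s^2\gamma A.\label{e:beta}
\end{align}
By Schur's lemma $\alpha,\beta,\gamma$ act as scalars on each finite-dimensional
irreducible $\triangle$-module.

\section{The $\triangle$-module $V_n(a,b,c)$}\label{s:V}

\subsection{The construction of $V_n(a,b,c)$}\label{s:construct}

For $i\in\Z$ let
\begin{equation}\label{e:phi}
\phi_i(a,b,c)=\bigl(\br{q^{2i-n-1}}-\ell\bigr)\bigl(\br{q^{2i-n-1}ab}-\br{c}\bigr).
\end{equation}
This scalar vanishes for $i=0$ and $i=n+1$.

\begin{prop}\label{prop:exist}
There is a $\triangle$-module $V_n(a,b,c)$ with a basis $\{v_i\}_{i=0}^n$ such that
\begin{equation}\label{e:AB}
Av_i=\theta_i(a)v_i+v_{i+1},\qquad
Bv_i=\theta_i(b)v_i+\phi_i(a,b,c)v_{i-1}\qquad(0\leq i\leq n),
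\end{equation}
where $v_{-1}=v_{n+1}=0$, and such that $\alpha$, $\beta$, $\gamma$ act as
$\omega(b,c,a)$, $\omega(c,a,b)$, $\omega(a,b,c)$ respectively.
\end{prop}
\begin{proof}
Put $\mu=\ell ab+\br{c}$ and $\nu=\ell(ab)^{-1}+\br{c}$. Expanding (\ref{e:phi})
gives $\phi_i(a,b,c)=\phi(q^{2i-n-1})$, where
$$
\phi(t)=ab\,t^2-\mu t+\br{ab}+\ell\br{c}-\nu t^{-1}+(ab)^{-1}t^{-2}.
$$
Define operators by $kv_i=q^{2i-n}v_i$, $Rv_i=v_{i+1}$ and
$Lv_i=\phi_i(a,b,c)v_{i-1}$. They satisfy
\begin{equation}\label{e:kRL}
kR=q^2Rk,\qquad Lk=q^2kL,\qquad RL=\phi(q^{-1}k),\qquad LR=\phi(qk),
\end{equation}
and the operators in (\ref{e:AB}) are $A=\br{ak}+R$ and $B=\br{bk}+L$. Besides
(\ref{e:kRL}) we use the identities
$$
q\br{x}-q^{-1}\br{q^2x}=q^{-1}d\,x^{-1},\qquad\quad
q\br{q^2x}-q^{-1}\br{x}=qd\,x.
$$
The operator $[A,B]_q$ is the sum of the four terms
\begin{align*}
[\br{ak},\br{bk}]_q&=s\,ab\,k^2+s\br{ab^{-1}}+s(ab)^{-1}k^{-2},\\
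{}[R,L]_q&=-s\,ab\,k^2+s\br{ab}+s\ell\br{c}-d\nu k^{-1}+(q^3-q^{-3})(ab)^{-1}k^{-2},\\
{}[R,\br{bk}]_q&=d(qb)^{-1}Rk^{-1},\\
{}[\br{ak},L]_q&=d(qa)^{-1}k^{-1}L.
\end{align*}
Hence $[A,B]_q+dC=s\,\omega(a,b,c)$ if we define $C=C_0+C_++C_-$ by
\begin{equation}\label{e:C}
C_0=\nu k^{-1}-\br{q}(ab)^{-1}k^{-2},\qquad
C_+=-(qb)^{-1}Rk^{-1},\qquad C_-=-(qa)^{-1}k^{-1}L.
\end{equation}
Likewise $[C,A]_q$ is the sum of the six terms
\begin{align*}
[C_+,R]_q&=0,\\
{}[C_0,R]_q&=q^{-2}d(ab)^{-1}Rk^{-2},\\
{}[C_+,\br{ak}]_q&=-q^{-2}d(ab)^{-1}Rk^{-2},\\
{}[C_-,\br{ak}]_q&=-dL,\\
{}[C_0,\br{ak}]_q&=-d\,b^{-1}k^{-1}+s\nu a+s\nu a^{-1}k^{-2}-d\,a^{-2}b^{-1}k^{-3},\\
{}[C_-,R]_q=(ak)^{-1}(RL-LR)&=-d\,bk+s\mu a^{-1}-s\nu a^{-1}k^{-2}+d\,a^{-2}b^{-1}k^{-3}.
\end{align*}
Hence $[C,A]_q+dB=s(\nu a+\mu a^{-1})=s\,\omega(c,a,b)$.

Now reverse all products, interchange $R$ with $L$, and interchange $a$ with $b$.
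This preserves the set of relations (\ref{e:kRL}), interchanges the expressions
for $A$ and $B$, and fixes that for $C$. It therefore turns the last computation
into a proof of $[B,C]_q+dA=s\,\omega(b,c,a)$. So (\ref{e:rel}) holds with the
stated scalars.
\end{proof}

The two factors in (\ref{e:phi}) are equal to
$(q^i-q^{-i})(q^{i-n-1}-q^{n+1-i})$ and
$$
q^{n+1}(ab)^{-1}(q^{-i}-q^{i-n-1}abc)(q^{-i}-q^{i-n-1}abc^{-1}).
$$
Thus the generators $A$, $B$, $\gamma$ act exactly as on the module $V_n(a,b,c)$ of
\cite[Section~4.1]{huang}.

\subsection{A characterization of $V_n(a,b,c)$}\label{s:rigid}

Let $v$ be a vector in an $(n+1)$-dimensional $\triangle$-module $V$. We write
$W_i$ for the span of $v,Av,\ldots,A^iv$, with $W_i=0$ for $i<0$. Call $v$ a
{\it $b$-generator} if $W_n=V$ and
\begin{equation}\label{e:gen}
BA^iv\in\theta_i(b)A^iv+W_{i-1}
\end{equation}
for $0\leq i\leq n$. In other words, $\{A^iv\}_{i=0}^n$ is a basis in which $B$ is
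upper triangular with diagonal $\theta_0(b),\ldots,\theta_n(b)$. The vector $v_0$
of $V_n(a,b,c)$ is a $b$-generator, because in that case $W_i$ is spanned by
$v_0,\ldots,v_i$ and $A^iv_0\in v_i+W_{i-1}$.

\begin{prop}\label{prop:rigid}
An $(n+1)$-dimensional $\triangle$-module $V$ is isomorphic to $V_n(a,b,c)$
provided that
\begin{enumerate}
\item $A$ has characteristic polynomial $K_a$ on $V$;
\item $V$ has a $b$-generator $v$;
\item $\gamma$ acts on $V$ as $\omega(a,b,c)$, and $\beta$ acts as some scalar.
\end{enumerate}
\end{prop}
\begin{proof}
Identify the vector spaces $V_n(a,b,c)$ and $V$ by $A^iv_0\mapsto A^iv$
$(0\leq i\leq n)$. The two actions of $A$ agree, both being given by the companion
matrix of $K_a$. So do the two actions of $\gamma$. It remains to show that the
difference $D$ of the two actions of $B$ is zero.

Put $u_i=DA^iv$ for $i\in\N$. By (\ref{e:gen}) we have $u_0=0$, which settles the
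case $n=0$. Let $n\geq1$. Then (\ref{e:gen}) also gives $u_1=\delta v$ with
$\delta\in\F$. Subtract the two instances of (\ref{e:beta}) and apply the result to
$A^iv$. This yields
\begin{equation}\label{e:u}
u_{i+2}=\br{q^2}Au_{i+1}-(A^2+d^2)u_i+\e A^iv\qquad\quad(i\in\N),
\end{equation}
where $\e$ is $sd$ times the difference of the two values of $\beta$. It suffices
to prove $\delta=\e=0$, for then all $u_i$ vanish. Since $A^{n+1}v\in W_n$, we know
that
\begin{equation}\label{e:dep}
u_{n+1}\in\F u_0+\cdots+\F u_n.
\end{equation}

The leading terms of the $u_i$ are governed by the sequences $\sigma_i=[2i]/[2]$
and $\tau_i=[i][i-1]/[2]=(\br{q^{2i-1}}-\br{q})/(sd)$, which satisfy
\begin{alignat*}{3}
\sigma_0&=0,\qquad&\sigma_1&=1,\qquad&\sigma_{i+2}&=\br{q^2}\sigma_{i+1}-\sigma_i,\\
\tau_0&=0,\qquad&\tau_1&=0,\qquad&\tau_{i+2}&=\br{q^2}\tau_{i+1}-\tau_i+1.
\end{alignat*}
Below, a term with a negative power of $A$ has coefficient zero and is to be
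omitted. By (\ref{e:u}) and induction,
$$
u_i\in\delta\sigma_iA^{i-1}v+W_{i-2}\qquad\quad(i\in\N).
$$
Thus $u_0,\ldots,u_n\in W_{n-1}$, and (\ref{e:dep}) gives
$\delta\sigma_{n+1}A^nv\in W_{n-1}$. As $\sigma_{n+1}\neq0$, we get $\delta=0$.
Now $u_0=u_1=0$, and the same induction gives
$$
u_i\in\e\tau_iA^{i-2}v+W_{i-3}\qquad\quad(i\in\N).
$$
Thus $u_0,\ldots,u_n\in W_{n-2}$, and (\ref{e:dep}) gives
$\e\tau_{n+1}A^{n-1}v\in W_{n-2}$. As $\tau_{n+1}\neq0$, we get $\e=0$.
\end{proof}

Since $K_{a^{-1}}=K_a$ and $\omega(a^{-1},b,c)=\omega(a,b,c)$, the proposition
applies to $V=V_n(a^{-1},b,c)$:

\begin{cor}\label{cor:a}
The $\triangle$-modules $V_n(a,b,c)$ and $V_n(a^{-1},b,c)$ are isomorphic.
\end{cor}

\section{Finite-dimensional irreducible $\triangle$-modules}\label{s:irr}

Let $\T$ be the set of triples $(a,b,c)$ of nonzero scalars satisfying
(\ref{e:T}). The set of powers of $q$ in (\ref{e:T}) is closed under inversion, so
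the condition says that it contains none of the eight products
$a^{\pm1}b^{\pm1}c^{\pm1}$. Hence the group $\{\pm1\}^3$ acts on $\T$ by inverting
entries. We denote the orbit of $(a,b,c)$ by $[a,b,c]$.

\subsection{The irreducibility of $V_n(a,b,c)$}

Let $1\leq i\leq n$. By (\ref{e:inv}), the first factor in (\ref{e:phi}) is
nonzero, and the second vanishes exactly when $abc$ or $abc^{-1}$ equals
$q^{n+1-2i}$. Therefore $(a,b,c)\in\T$ if and only if
\begin{equation}\label{e:nonzero}
\phi_i(a,b,c)\neq0\quad\hbox{and}\quad\phi_i(a^{-1},b,c)\neq0
\qquad\quad(1\leq i\leq n).
\end{equation}

\begin{thm}\label{thm:irr}
The triples for which $V_n(a,b,c)$ is irreducible are exactly those in $\T$.
\end{thm}
\begin{proof}
Write $V=V_n(a,b,c)$. By Corollary~\ref{cor:a}, $V$ has a second basis
$\{v_i'\}_{i=0}^n$ which satisfies (\ref{e:AB}) with $a^{-1}$ in place of $a$.

(Necessity): If (\ref{e:nonzero}) fails at $i$, then either $v_i,\ldots,v_n$ or
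$v_i',\ldots,v_n'$ span a nonzero proper submodule.

(Sufficiency): Assume (\ref{e:nonzero}), let $U$ be a nonzero submodule of $V$, and
put $\theta=\theta_0(a)=\theta_n(a^{-1})$. Choose $w\in U$ equal to some $v_j$ plus
a linear combination of $v_{j+1},\ldots,v_n$. The coefficient of $v_0$ in
$B^jw\in U$ is $\prod_{i=1}^j\phi_i(a,b,c)\neq0$. On the other hand, $(A-\theta)V$
lies in the span of $v_1,\ldots,v_n$. So $A-\theta$ is not surjective on $U$, and
therefore it annihilates a nonzero vector of $U$.

In the second basis $A-\theta$ is lower bidiagonal with all subdiagonal entries
equal to $1$, so its rank is at least $n$. It annihilates $v_n'$, so its kernel is
$\F v_n'$. Hence $v_n'\in U$. Since
$$
(B-\theta_i(b))v_i'=\phi_i(a^{-1},b,c)v_{i-1}'\qquad\quad(1\leq i\leq n),
$$
all $v_i'$ lie in $U$. Thus $U=V$.
\end{proof}

\subsection{The classification}

Let $S$ be an operator on a nonzero finite-dimensional vector space. Call a nonzero
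scalar $x$ {\it extremal} for $S$ if $\theta_0(x)$ is an eigenvalue of $S$ and
$\theta_{-1}(x)$ is not. Such a scalar always exists. Indeed, write any eigenvalue
as $\theta_0(y)$. By (\ref{e:inv}) the sequence
$\theta_0(y),\theta_{-1}(y),\ldots$ takes each value at most twice. So for some $j$
the scalar $\theta_j(y)$ is an eigenvalue while $\theta_{j-1}(y)$ is not, and then
$q^{2j}y$ is extremal.

\begin{lem}\label{lem:tri}
Let $V$ be an irreducible $\triangle$-module of dimension $n+1$, and let $a$, $b$
be extremal for $A$, $B$ on $V$ respectively. Then $V$ has a $b$-generator, and $A$
has characteristic polynomial $K_a$ on $V$.
\end{lem}
\begin{proof}
Take $v\neq0$ with $Bv=\theta_0(b)v$. Applying (\ref{e:alpha}) to $v$ and using
(\ref{e:theta}), we find that
$$
(B-\theta_{-1}(b))(B-\theta_1(b))Av\in\F v.
$$
The operator $B-\theta_{-1}(b)$ is invertible and preserves $\F v$, so
$(B-\theta_1(b))Av\in\F v$. Thus (\ref{e:gen}) holds for $i=0,1$. If it holds for
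$i$ and $i+1$, then (\ref{e:beta}) applied to $A^iv$ gives
$$
BA^{i+2}v\in\bigl(\br{q^2}\theta_{i+1}(b)-\theta_i(b)\bigr)A^{i+2}v+W_{i+1},
$$
which by (\ref{e:theta}) is (\ref{e:gen}) for $i+2$. So (\ref{e:gen}) holds for all
$i\in\N$. The space $W_n$ is therefore $B$-invariant, and it is $A$-invariant by
the Cayley-Hamilton theorem. Hence $W_n=V$ and $v$ is a $b$-generator. In
particular $B$ has characteristic polynomial $K_b$.

We have used only the relations (\ref{e:alpha}), (\ref{e:beta}) with scalar
$\alpha,\beta,\gamma$, and the fact that $A$, $B$ have no common invariant subspace
other than $0$ and $V$. These hypotheses are unchanged when $(A,\alpha)$ and
$(B,\beta)$ are interchanged. Hence $A$ has characteristic polynomial $K_a$.
\end{proof}

We can now prove Huang's theorem \cite[Theorem~4.7]{huang}.

\begin{thm}\label{thm:class}
Let $\F$ be algebraically closed, let $q\in\F$ be nonzero and not a root of unity,
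and let $n\in\N$. Write $\M$ for the set of isomorphism classes of
$(n+1)$-dimensional irreducible $\triangle$-modules. Then sending $[a,b,c]$ to the
class of $V_n(a,b,c)$ defines a bijection $\T/\{\pm1\}^3\to\M$.
\end{thm}
\begin{proof}
(Surjectivity): Let $V$ be irreducible of dimension $n+1$. Choose $a$, $b$ extremal
for $A$, $B$ on $V$. Since $\ell\neq0$, we may choose $c$ so that $\gamma$ acts on
$V$ as $\omega(a,b,c)$. By Lemma~\ref{lem:tri} and Proposition~\ref{prop:rigid},
$V$ is isomorphic to $V_n(a,b,c)$. Theorem~\ref{thm:irr} then shows that
$(a,b,c)\in\T$.

(Well-definedness): The choices just made refer only to the eigenvalues of $A$, $B$
and the value of $\gamma$. Hence two irreducible modules of dimension $n+1$ which
share these data are isomorphic. The modules attached to the triples in one orbit
$[a,b,c]$ are irreducible by Theorem~\ref{thm:irr}, and they share $K_a$, $K_b$ and
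$\omega(a,b,c)$. So they are isomorphic.

(Injectivity): On $V_n(a,b,c)$ the elements $A$, $B$ have traces $[n+1]\br{a}$,
$[n+1]\br{b}$, and $\gamma$ acts as $\br{a}\br{b}+\ell\br{c}$. Since $[n+1]$ and
$\ell$ are nonzero, the isomorphism class determines $\br{a}$, $\br{b}$, $\br{c}$.
By (\ref{e:inv}) it determines $[a,b,c]$.
\end{proof}

The trace criterion \cite[Corollary~4.10]{huang} follows as well.

\begin{cor}\label{cor:trace}
An irreducible $\triangle$-module of dimension $n+1$ is isomorphic to $V_n(a,b,c)$
exactly when $A$, $B$, $C$ have traces $[n+1]\br{a}$, $[n+1]\br{b}$, $[n+1]\br{c}$
on it.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:class} and (\ref{e:inv}), it is enough to find the trace of $C$
on $V_n(a,b,c)$. The operators $k^{-1}$ and $\br{q}k^{-2}$ have traces $[n+1]$ and
$[2n+2]=\ell\,[n+1]$, while $C_\pm$ have trace zero. By (\ref{e:C}) the trace of
$C$ is $[n+1](\nu-\ell(ab)^{-1})=[n+1]\br{c}$.
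\end{proof}

\end{document}
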